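# Coindex and rigidity of nearly Kähler Einstein metrics in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwahn computed the coindex of the homogeneous nearly Kähler 6-manifolds and showed that their Einstein metrics are rigid. We extend both results to every compact, simply connected, irreducible, strict nearly Kähler Einstein manifold of dimension greater than six. None of these has an infinitesimal Einstein deformation. In contrast to the homogeneous six-dimensional case, exactly ten have destabilizing directions that are not invariant. The main tool is a sum-of-squares identity for the Lichnerowicz Laplacian whose coefficients do not depend on the dimension.

## 1. Introduction

Let $(M,g)$ be compact with $\operatorname{Ric}=Eg$, and consider the Lichnerowicz Laplacian $\Delta_L$ on trace-free, divergence-free symmetric 2-tensors (*tt-tensors*). The *coindex* of $g$ is the number of its eigenvalues below $2E$, counted with multiplicity. The $2E$-eigenspace $\varepsilon(g)$ is the space of *infinitesimal Einstein deformations*. The metric is *rigid* if it is isolated among Einstein metrics modulo diffeomorphisms and scaling.

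**Previous results.** For strict nearly Kähler 6-manifolds, Semmelmann, Wang and Wang [SWW] proved that the coindex is at least $b_2+b_3$. Schwahn [S1] showed that it equals $2,1,2$ on the homogeneous $S^3\times S^3$, $\mathbb{CP}^3$ and $F_{1,2}=SU(3)/T^2$. Moroianu and Semmelmann [MS1, MS2] showed that $F_{1,2}$ is the only homogeneous six-dimensional example with $\varepsilon(g)\ne0$. Its rigidity is the second theorem of [S1].

In higher dimensions, J. Lauret, E. Lauret and Will [L, LW, LL] studied $\Delta_L$ on *invariant* tensors, which gives lower bounds for the coindex. Schwahn [S2], building on [SSW], proved strict stability of 107 normal homogeneous spaces by computer-assisted estimates. Those estimates treat finitely many spaces, and do not decide whether a potentially destabilizing Fourier mode is actually destabilizing. See [SS] for a survey.

**The spaces.** Let $(M,g,J)$ be a compact, simply connected, de Rham irreducible, strict (that is, non-Kähler) nearly Kähler manifold with $g$ Einstein. If $\dim M=6$, assume that it is homogeneous. By the classification of Nagy, Butruille, and González Dávila–Martín Cabrera [N, Bu, GM] (see also [WG, WZ]), $M$ is one of the 3-symmetric spaces $G/H$ below, with a multiple of the Killing form metric. Groups are written up to finite covers, and $r$ is explained in §5.

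**Theorem.** *Let $(M,g,J)$ be as above.*

1. *The coindex of $g$ is given by the following table.*
2. *$\varepsilon(g)=0$ unless $M=F_{1,2}$, in which case $\varepsilon(g)\cong\mathfrak{su}(3)$.*
3. *The metric $g$ is rigid.*

| $G/H$ | type | coindex |
|---|---|---|
| $G_2/SU(3)$, $F_4/SU(3)^2$, $E_6/SU(3)^3$, $E_7/SU(3)SU(6)$, $E_8/SU(3)E_6$, $E_8/SU(9)$ | inner, $r=1$ | $0$ |
| $SO(3n+2)/U(n+1)SO(n)$, $n\ge3$ | inner, $r=2$ | $1$ |
| $Sp(3n-1)/U(2n-1)Sp(n)$, $n=1$ or $n\ge4$ | inner, $r=2$ | $1$ |
| $Sp(5)/U(3)Sp(2)$ | inner, $r=2$ | $45$ |
| $Sp(8)/U(5)Sp(3)$ | inner, $r=2$ | $120$ |
| $SU(3n)/S(U(n)^3)$ for $n\ge1$, $SO(8)/U(3)SO(2)$, $E_6/Spin(8)T^2$ | inner, $r=3$ | $2$ |
| $Spin(8)/PSU(3)$ | outer | $0$ |
| $Spin(8)/G_2$ | outer | $2$ |
| $Sp(n)^3/\Delta Sp(n)$, $2\le n\le9$ | outer | $6n^2-3n-1$ |
| $K^3/\Delta K$, all other compact simple $K$ | outer | $2$ |

**What is new.** The six-dimensional statements are the known results above. The spaces of coindex $0$ fall within the scope of [S2], and we claim no novelty for them. For all other spaces, including every infinite family, the exact coindex, the vanishing of $\varepsilon(g)$ and rigidity among all metrics are, to our knowledge, new.

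We also reprove the rigidity of $F_{1,2}$. The arXiv version of [S1] evaluates the obstruction on a $J$-invariant tensor, whereas the elements of $\varepsilon(g)$ also have a $J$-anti-invariant part. Section 7 does the computation with the full tensor and confirms the conclusion of [S1].

Inhomogeneous 6-manifolds and Riemannian products are not treated here.

## 2. Preliminaries

Take $G$ simply connected and $H=G^\sigma$, where $\sigma$ is an automorphism of order three. Let $\langle\cdot,\cdot\rangle$ be $-\frac1{12}$ times the Killing form, extended complex bilinearly, and let $g$ be the induced metric. The eigenspaces of $\sigma$ give
$$\mathfrak g^{\mathbb C}=\mathfrak h^{\mathbb C}\oplus\mathfrak m_+\oplus\mathfrak m_-,\qquad [\mathfrak m_+,\mathfrak m_+]\subset\mathfrak m_-,\qquad[\mathfrak m_+,\mathfrak m_-]\subset\mathfrak h^{\mathbb C}.$$
Choose a unitary basis $Z_a$ of $\mathfrak m_+$ and an orthonormal basis $k_\alpha$ of $\mathfrak h$. Repeated indices are summed. Define a nonzero 3-form $\psi$ on $\mathfrak m_+$ and skew-Hermitian matrices $N^\alpha$ by
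$$[Z_a,Z_b]=\psi_{abc}\bar Z_c,\qquad [k_\alpha,Z_a]=N^\alpha_{ab}Z_b.$$
Then $[Z_a,\bar Z_b]=N^\alpha_{ab}k_\alpha$. We write $\mathrm{Cas}^{\mathfrak h}=-\sum k_\alpha^2$ on any $H$-module.

Tensor fields are $H$-equivariant functions on $G$, and the canonical connection $\bar\nabla$ is differentiation along left-invariant vector fields. By the Peter–Weyl theorem, sections with fibre $\mathcal E$ decompose into the functions
$$x\mapsto F(x^{-1}v),\qquad v\in V,\quad F\in\operatorname{Hom}_H(V,\mathcal E),$$
where $V$ is an irreducible complex $G$-module. Differentiation along $X$ replaces the *Fourier coefficient* $F$ by $-F\circ X$.

The *mode $V$* is the sum of the isotypic components of $V$ and $V^*$. We write $C=C(V)$ for the Casimir constant of $V$, so an adjoint module has $C=12$. Invariant differential operators preserve modes. A mode occurs in tensor fields only if $Z(G)\cap H$ acts trivially on $V$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ denote Hermitian $L^2$ products and norms, summed over all components.

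Besides standard branching rules and Casimir constants (see [MP]), we use three known facts.

**(F1)** Put $A_XY=[X,Y]_{\mathfrak m}$, acting on tensors as a derivation. Then $\nabla=\bar\nabla+\frac12A$ and $\bar\nabla^*\bar\nabla=C-\mathrm{Cas}^{\mathfrak h}$ [MS1, Lemma 5.2]. On symmetric tensors the curvature term $\Delta_L-\nabla^*\nabla$ equals $\mathrm{Cas}^{\mathfrak h}+\frac14A^*A$ [SSW, Cor. 3.2]. Hence
$$(\Delta_Lh,h)=C\|h\|^2+(\bar\nabla h,Ah)+\tfrac12\|Ah\|^2 .$$

**(F2)** On a compact Einstein manifold, the trace-free symmetric 2-tensors are the orthogonal, $\Delta_L$-invariant sum of three spaces: the tt-tensors, the trace-free Hessians, and the tensors $\mathcal L_Xg$ with $\operatorname{div}X=0$. One has $\Delta_L\nabla df=\nabla d\Delta f$, and $\Delta_L>2E$ on the third space. See [Be] and [SS, §2].

**(F3)** Let $\mathbf E$ be the Einstein operator. If $\mathbf E''(h,h)\not\perp\varepsilon(g)$ for every nonzero $h\in\varepsilon(g)$, then $g$ is rigid. In particular this holds if $\varepsilon(g)=0$. For $h\in\varepsilon(g)$,
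$$2(\mathbf E''(h,h),h)=\int_M 2E\operatorname{tr}h^3+3h^{ik}\nabla_ih^{jl}\,(\nabla_jh_{kl}+\nabla_lh_{kj}-\nabla_kh_{jl}).$$
These results are due to Koiso [K]. The formula is his Lemma 4.3 after one integration by parts.

**Lemma 1.** *We have $E=5$, $\mathrm{Cas}^{\mathfrak h}=4$ on $\mathfrak m$, and $\psi_{abc}\bar\psi_{abd}=4\delta_{cd}$. For a tensor field $T$ in a mode with constant $C$,*
$$\sum_a\|Z_aT\|^2=\sum_a\|\bar Z_aT\|^2=\tfrac12\big((C-\mathrm{Cas}^{\mathfrak h})T,T\big).\tag{1}$$

*Proof.* Let $c=\mathrm{Cas}^{\mathfrak h}|_{\mathfrak m}$ and $X\in\mathfrak m_+$. The bracket relations give $-[Z_a,[\bar Z_a,X]]=cX$. Since the Casimir operator of $\mathfrak g$ on $\mathfrak g$ is $12$,
$$A^*AX=-[\bar Z_a,[Z_a,X]]=(12-2c)X.$$
Thus $\operatorname{Ric}=3+c/2$ by (F1), so $c$ is a scalar. The element $z=\sum[Z_a,\bar Z_a]\in\mathfrak h^{\mathbb C}$ acts on $\mathfrak m_+$ as $12-3c$ and annihilates $\psi\neq0$. Hence $c=4$, which gives the first three claims. Also $z=0$, because $\mathfrak h$ acts faithfully on $\mathfrak m$. Integration by parts now gives (1). ∎

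## 3. The sum-of-squares identity

A real symmetric 2-tensor $h$ is determined by a Hermitian matrix and a complex symmetric matrix,
$$\varphi_{ab}=h(Z_a,\bar Z_b),\qquad s_{ab}=h(Z_a,Z_b).$$
We have $\|h\|^2=2\|\varphi\|^2+2\|s\|^2$ and $\operatorname{tr}h=2\operatorname{tr}\varphi$. We must find the index and nullity, on tt-tensors, of
$$q(h)=\tfrac12\big((\Delta_L-10)h,h\big).$$

Regard any complex matrix $\varphi$ as the endomorphism $Z_a\mapsto\varphi_{ab}Z_b$ of $\mathfrak m_+$, and put
$$u_\varphi(X,Y,Z)=\psi(X,Y,\varphi Z),\qquad P\varphi=u_\varphi-\operatorname{Alt}u_\varphi,\qquad L=\tfrac32P^*P.$$
Here $\operatorname{Alt}$ is the orthogonal projection onto 3-forms. Note that $|u_\varphi|^2=4|\varphi|^2$, so $0\le L\le6$, and that $P(\mathrm{Id})=0$. Put also
$$(\partial s)_{cab}=Z_cs_{ab}-Z_as_{cb},\qquad(\operatorname{div}s)_b=\bar Z_as_{ab},\qquad B=P^*\partial .$$
Since $\operatorname{Alt}\partial s=0$, we have $(Bs,\varphi)=(\partial s,u_\varphi)$, that is,
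$$(Bs)_{bd}=2\bar\psi_{cad}\,Z_cs_{ab}.\tag{2}$$

**Proposition 2.** *For $h$ in a mode with constant $C$,*
$$q(h)=\big((C-10+L)\varphi,\varphi\big)+(C-6)\|s\|^2-2\operatorname{Re}(Bs,\varphi),\tag{3}$$
*and*
$$q(h)=(C-12)\Big(\|\varphi\|^2+\tfrac12\|s\|^2\Big)+\tfrac12\|\partial s-2P\varphi\|^2+\tfrac12\|\operatorname{Alt}u_\varphi\|^2+\|\operatorname{div}s\|^2.\tag{4}$$

*Proof.* Write $u=u_\varphi$. The components of $A_{Z_c}h$ on $(Z_a,Z_b)$, $(Z_a,\bar Z_b)$ and $(\bar Z_a,\bar Z_b)$ are, respectively,
$$-u_{cab}-u_{cba},\qquad-\psi_{cad}\bar s_{db},\qquad0.\tag{5}$$
Since $u$ is skew in its first two indices,
$$\sum|u_{cab}+u_{cba}|^2=3|u-\operatorname{Alt}u|^2=3|P\varphi|^2.\tag{6}$$
Adding the conjugate terms $A_{\bar Z_c}h$ gives $\|Ah\|^2=6\|P\varphi\|^2+16\|s\|^2$. Likewise,
$$(\bar\nabla h,Ah)=-4\operatorname{Re}\big[(Z_cs_{ab},u_{cab})+(Z_c\varphi_{ab},\psi_{cad}\bar s_{db})\big].$$
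Integration by parts and $\varphi_{ab}=\bar\varphi_{ba}$ show that the two terms in the bracket are equal. Each equals $\frac12(\partial s,u)$. Now (F1) gives (3).

Next we adapt the classical Weitzenböck computation for the twisted exterior derivative. Integration by parts gives
$$(Z_cs_{ab},Z_as_{cb})=\|\operatorname{div}s\|^2+([Z_c,\bar Z_a]s_{ab},s_{cb}).$$
By equivariance, the derivative of $s$ along $k_\alpha$ is $N^\alpha s+s(N^\alpha)^T$. So $[Z_c,\bar Z_a]s_{ab}$ is the $(c,b)$ entry of
$$N^\alpha\big(N^\alpha s+s(N^\alpha)^T\big)=-4s+N^\alpha s(N^\alpha)^T=-\tfrac12\mathrm{Cas}^{\mathfrak h}s .$$
When we combine this with (1), the terms containing $\mathrm{Cas}^{\mathfrak h}$ cancel:
$$\|\partial s\|^2=C\|s\|^2-2\|\operatorname{div}s\|^2.$$
Insert this and $\|\operatorname{Alt}u\|^2=4\|\varphi\|^2-\|P\varphi\|^2$ into the right side of (4). The result is the right side of (3). ∎

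**Corollary 3.** *If $C>12$, then $q$ is positive definite on the mode. If $C=12$, then $q\ge0$, with equality exactly when*
$$\partial s=2u_\varphi,\qquad\operatorname{div}s=0.\tag{7}$$

For the remaining modes we need the spectrum of $L$. Write $\operatorname{ad}\mathfrak h\subset\operatorname{End}\mathfrak m_+$ for the complex span of the $N^\alpha$.

**Lemma 4.** *We have $L=6$ on $\operatorname{ad}\mathfrak h$, and $L=\frac12\mathrm{Cas}^{\mathfrak h}$ on its orthogonal complement.*

*Proof.* Elements of $\operatorname{ad}\mathfrak h$ annihilate $\psi$, so they satisfy $\operatorname{Alt}u_\varphi=0$. This gives the first claim. Expanding (6) gives
$$(L\varphi)_{ae}=4\varphi_{ae}+\psi_{cad}\bar\psi_{cbe}\varphi_{bd}.\tag{8}$$
By the Jacobi identity,
$$\psi_{cad}\bar\psi_{cbe}=\langle[Z_a,Z_d],[\bar Z_b,\bar Z_e]\rangle=N^\alpha_{ab}N^\alpha_{de}-N^\alpha_{ae}N^\alpha_{db}.$$
Since $\mathrm{Cas}^{\mathfrak h}\varphi=8\varphi+2N^\alpha\varphi N^\alpha$, we get $L\varphi=\frac12\mathrm{Cas}^{\mathfrak h}\varphi-\operatorname{tr}(N^\alpha\varphi)N^\alpha$. The second claim follows. ∎

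For a complex function $f$ on $M$, put
$$\varphi^f_{ab}=Z_a\bar Z_bf=\bar Z_bZ_af,\qquad s^f_{ab}=\tfrac12(Z_aZ_b+Z_bZ_a)f.$$
For real $f$ these are the components of the Hessian $\nabla df$.

**Lemma 5.** *If $f$ lies in a mode with constant $C$ and $\|f\|=1$, then*
$$Bs^f=L\varphi^f,\qquad B^*\varphi^f=4s^f,$$
$$\operatorname{tr}\varphi^f=-\tfrac C2f,\qquad\|\varphi^f\|^2=\tfrac14C(C-4),\qquad\|s^f\|^2=\tfrac14C(C-6).$$

*Proof.* For $X,Y,Z\in\mathfrak m_+$, the tensor $u=u_{\varphi^f}$ is $u(X,Y,Z)=[X,Y]Zf=Z[X,Y]f$. From $s^f(Y,Z)=YZf-\frac12[Y,Z]f$ we get
$$\partial s^f(X,Y,Z)=u(X,Y,Z)-\tfrac12u(Y,Z,X)-\tfrac12u(Z,X,Y).$$
Thus $\partial s^f=\frac32P\varphi^f$, which gives the first identity.

By (3), the $s$-component of $\Delta_Lh$ is $(C+4)s-B^*\varphi$. So $\Delta_L\nabla df=C\nabla df$ gives the second identity for real $f$, and hence for all $f$.

The trace formula is $\Delta f=Cf$. Applying (1) twice gives $\|Z_a\bar Z_bf\|^2=\|Z_aZ_bf\|^2=C(C-4)/4$. The skew part of $Z_aZ_bf$ is $\frac12\psi_{abc}\bar Z_cf$, which has squared norm $C/2$. ∎

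## 4. Reduction to a few modes

**The trivial mode.** Since $\mathfrak m^H=0$, invariant symmetric 2-tensors are divergence-free. On them (3) reads $q=((L-10)\varphi,\varphi)-6\|s\|^2$, which is negative definite. So the trivial mode contributes
$$\dim(S^2_0\mathfrak m)^H\tag{9}$$
to the coindex and nothing to $\varepsilon(g)$.

Call a mode *positive* if $q$ is positive definite on its tt-tensors. Write $\operatorname{End}_0$ for trace-free endomorphisms.

**Lemma 6.** *A mode $V$ of real type is positive in each of the following cases.*

* **(a)** *$\operatorname{Hom}_H(V,S^2\mathfrak m_+)=0$ and $C>10$.*
* **(b)** *$\operatorname{Hom}_H(V,S^2\mathfrak m_+)=0$, $C>4$, and every $H$-map $V\to\operatorname{End}_0\mathfrak m_+$ has image in $\operatorname{ad}\mathfrak h$.*
* **(c)** *$6<C<10$, $V^H\ne0$, and $\dim\operatorname{Hom}_H(V,\operatorname{End}_0\mathfrak m_+)=1$.*

*Proof.* In (a) and (b) we have $s=0$, and the claim follows from (3) and Lemma 4.

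In (c), $q$ is positive definite on the subspace $\{\varphi=0\}$. This subspace has codimension $\dim V$ among the trace-free tensors of the mode, so the index and nullity there add up to at most $\dim V$. By Lemma 5, the trace-free Hessians form a space of dimension at least $\dim V$, and $q$ is negative definite on it. Now apply (F2). ∎

**Small modules.** We use the following consequences of the formula $C(\lambda)=\langle\lambda,\lambda+2\delta\rangle$, where $\delta$ is the half-sum of the positive roots of a simple Lie algebra.

**(R1)** The nontrivial irreducible modules with trivial central character and $C\le12$ are the adjoint module and the following:

| algebra | $\mathfrak{so}(N)$, $N\ge7$ odd | $\mathfrak{sp}(N)$, $N\ge2$ | $\mathfrak f_4$ | $\mathfrak g_2$ |
|---|---|---|---|---|
| module | $\mathbb C^N$ | $\Lambda^2_0\mathbb C^{2N}$ | $\mathbf{26}$ | $\mathbf 7$ |
| $C$ | $6\frac{N-1}{N-2}$ | $\frac{12N}{N+1}$ | $8$ | $6$ |

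Indeed, $C$ is strictly increasing in the dominance order. Every other nonzero dominant element of the root lattice dominates either the highest root or, for $\mathfrak{sp}(N)$ with $N\geq4$, the weight $e_1+\dots+e_4$. The latter has $C=24\frac{N-1}{N+1}>12$.

**(R2)** The nontrivial irreducible modules with $C\le6$ are the defining modules $V_0$ of $SU(n)$, $Sp(n)$ and $G_2$, and their duals. Their constants are $6(1-n^{-2})$, $3\frac{2n+1}{n+1}$ and $6$, all at least $\frac92$. Every other nontrivial irreducible module of these groups has $C>12-C(V_0)$. It suffices to check these statements on fundamental weights, since $C(\lambda+\mu)\ge C(\lambda)+C(\mu)$.

## 5. Inner spaces

Here $\sigma$ is conjugation by an element of $H$, and $H$ contains a maximal torus of $G$. By (R1) and Corollary 3, the only nontrivial modes left are the adjoint module and the modules in the table of (R1).

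The module $\mathfrak m_+=\mathfrak m_1\oplus\dots\oplus\mathfrak m_r$ is a sum of $r\le3$ inequivalent irreducible modules, each a sum of root spaces.

* If $r=2$, the centre of $\mathfrak h$ acts on them with weights $1$ and $-2$, and $\dim\mathfrak m_1=2\dim\mathfrak m_2$.
* If $r=3$, it acts with three weights that span a plane and sum to zero, and the three summands have equal dimension.

There are no invariants in $S^2\mathfrak m_+$, because $\sigma$ acts on it by a nontrivial scalar. Hence (9) equals $r-1$.

### 5.1. The adjoint mode

**Proposition 7.** *The adjoint mode is positive unless $M=F_{1,2}$. For $F_{1,2}$, the complex solutions $(\varphi,s)$ of (7) in this mode form at most one copy of $\mathfrak g^{\mathbb C}$.*

*Proof.* The equations (7) are complex linear and $G$-equivariant, and in them $s$ determines $\varphi$. So we may work with Fourier coefficients. Let $\Phi:\mathfrak g^{\mathbb C}\to\operatorname{End}\mathfrak m_+$ be the coefficient of $\varphi$. By $\sigma$-equivariance, the coefficient of $s$ has the form $\xi\mapsto\tau(\xi_{\mathfrak m_+},\cdot,\cdot)$. Here $\tau$ is an $H$-invariant trilinear form on $\mathfrak m_+$, symmetric in its last two arguments.

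All weights of $\mathfrak m_j$ have multiplicity one. Hence $\mathfrak m_i\otimes\mathfrak m_j$ is multiplicity-free, and the invariant forms on $\mathfrak m_i\times\mathfrak m_j\times\mathfrak m_k$ span a space of dimension at most one. The central weights allow only the following triples: $(1,1,1)$ for $r=1$, the permutations of $(1,1,2)$ for $r=2$, and the permutations of $(1,2,3)$ for $r=3$.

On each allowed triple the restriction $\psi^{ijk}$ of $\psi$ is nonzero, so $\tau=\tau_{ijk}\psi$ there for a scalar $\tau_{ijk}$. The symmetry of $\tau$ says that
$$\tau_{ijk}=-\tau_{ikj}.$$
The equation $\operatorname{div}s=0$, evaluated at $\xi=\bar Z_b$ and on $Z_b$, reads $\sum_a\tau([\bar Z_a,\bar Z_b],Z_a,Z_b)=0$. Summing over a basis $Z_b$ of $\mathfrak m_k$ gives
$$\sum_{i,j}\tau_{ijk}|\psi^{ijk}|^2=0\quad\text{for each }k.$$
For $r=1$ and $r=2$, these relations force $\tau=0$. For $r=3$ they give $\tau_{ijk}=\tau_0\operatorname{sgn}(ijk)$.

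Suppose $\tau_0\ne0$. Evaluate $\partial s=2u_\varphi$ at $\xi\in\mathfrak h^{\mathbb C}$, on $X\in\mathfrak m_1$, $Y\in\mathfrak m_2$, $Z\in\mathfrak m_3$:
$$\tau_0\big\langle[[\xi,X],Y]-[X,[\xi,Y]],Z\big\rangle=2\big\langle[X,Y],\Phi(\xi)Z\big\rangle.$$
Thus the kernel of the bracket $\mathfrak m_1\otimes\mathfrak m_2\to\bar{\mathfrak m}_3$ is invariant under $\xi\otimes1-1\otimes\xi$. It is also invariant under $\xi\otimes1+1\otimes\xi$. It is therefore a proper submodule of the irreducible $(\mathfrak h\oplus\mathfrak h)$-module $\mathfrak m_1\otimes\mathfrak m_2$, so it is zero.

The common dimension $d$ of the summands then satisfies $d^2\le d$. Hence $d=1$ and $M=F_{1,2}$. ∎

### 5.2. The small modes of $G_2$, $F_4$ and $SO(3n+2)$

In each of these cases Lemma 6(b) applies.

* For $G_2/SU(3)$, the module $\mathbf7=\mathbf1+\mathbf3+\bar{\mathbf3}$ shares no summand with $S^2\mathfrak m_+=\mathbf6$ or with $\operatorname{End}_0\mathfrak m_+=\mathbf8$.

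* For $F_4/SU(3)^2$ we have $\mathbf{26}=(\mathbf8,\mathbf1)+(\mathbf3,\mathbf3)+(\bar{\mathbf3},\bar{\mathbf3})$ and $\mathfrak m_+=(\mathbf6,\bar{\mathbf3})$. The summands of $S^2\mathfrak m_+$ have first factor of dimension $6$ or $15$. The only summand of $\mathbf{26}$ in $\operatorname{End}\mathfrak m_+=(\mathbf1+\mathbf8+\mathbf{27},\mathbf1+\mathbf8)$ is $(\mathbf8,\mathbf1)$. It occurs once, inside $\operatorname{ad}\mathfrak h$.

* For $SO(3n+2)$ with $n\ge3$ odd, let $U=\mathbb C^{n+1}$. Then $V=\mathbb C^n\oplus U\oplus U^*$ has central weights $0,\pm1$, while $\mathfrak m_1=\mathbb C^n\otimes U$ and $\mathfrak m_2=\Lambda^2U^*$. The only part of $S^2\mathfrak m_+$ with one of these weights is $\mathfrak m_1\otimes\mathfrak m_2$, of weight $-1$. It has no $SO(n)$-fixed vector, so it does not contain $U^*$. The module $\operatorname{End}\mathfrak m_+$ has weights $0,\pm3$. It contains $\mathbb C^n$ only for $n=3$, and then only as $\mathfrak{so}(3)\subset\operatorname{ad}\mathfrak h$.

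### 5.3. The small mode of $Sp(3n-1)$

Let $U=\mathbb C^{2n-1}$ and $W=\mathbb C^{2n}$. Then
$$\mathfrak m_1=W\otimes U,\qquad\mathfrak m_2=S^2U^*,\qquad V=\Lambda^2_0(U\oplus W\oplus U^*),\qquad C=12-\tfrac4n .$$
For $n=1$ we have $C=8$ and $V=\mathbb C\oplus\mathfrak m_1\oplus\bar{\mathfrak m}_1$. Only the trivial summand occurs in $\operatorname{End}_0\mathfrak m_+$, and it occurs once. So Lemma 6(c) applies.

**Proposition 8.** *For $n\ge4$ the mode $V$ is positive. For $n=2,3$, the form $q$ on its tt-tensors is nondegenerate of index $\dim V$.*

*Proof.* Put $t=C-10=2-4/n\in[0,2)$. As an $H$-module,
$$V=\mathbb C\oplus\Lambda^2_0W\oplus\mathfrak{sl}(U)\oplus\big(W\otimes(U\oplus U^*)\big)\oplus\Lambda^2U\oplus\Lambda^2U^* .$$
The module $S^2\mathfrak m_+$ contains $\Lambda^2U$ once (in $S^2\mathfrak m_1$) and $W\otimes U^*$ once (in $\mathfrak m_1\otimes\mathfrak m_2$). The central weights exclude the other summands. So the Fourier coefficients of $s$ form a two-dimensional space.

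*Step 1: a basis of this space.* Let $f$ be a real function in the mode, with $\|f\|=1$. The line $V^H$ is fixed by $Sp(2n-1)\times Sp(n)$, whose complexified Lie algebra contains $\mathfrak m_2\oplus\bar{\mathfrak m}_2$. Hence $Yf=0$ for $Y\in\mathfrak m_2\oplus\bar{\mathfrak m}_2$.

It follows that $\varphi^f$ takes values in $\operatorname{End}\mathfrak m_1$, and that $s^f$ vanishes on $\mathfrak m_2\times\mathfrak m_2$. For $X\in\mathfrak m_1$ and $Y\in\mathfrak m_2$ we have $s^f(X,Y)=\frac12[Y,X]f$. By Lemma 1,
$$\sum_{Z_c\in\mathfrak m_2,\ Z_a\in\mathfrak m_1}\bar\psi_{cad}\psi_{cae}=2\delta_{de}\quad\text{on }\mathfrak m_1.\tag{10}$$
So the two mixed blocks of $s^f$ have total squared norm $C/2$. Let $\hat s^f$ be the $\mathfrak m_1\times\mathfrak m_1$ block of $s^f$. Lemma 5 gives
$$\|s^f\|^2=\tfrac14C(t+4),\qquad\|\hat s^f\|^2=(\hat s^f,s^f)=\tfrac14C(t+2).\tag{11}$$
In particular, $f\mapsto s^f$ and $f\mapsto\hat s^f$ give a basis of the Fourier coefficients of $s$.

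*Step 2: the spectrum of $L$.* Decompose $\varphi^f=\varphi_W+\varphi_U+\varphi_0$ according to the summands $\Lambda^2_0W\otimes1$, $1\otimes\mathfrak{sl}(U)$ and $\mathbb C\,\mathrm{Id}_{\mathfrak m_1}$ that $\operatorname{End}\mathfrak m_1$ shares with $V$. Comparing Killing forms, the values of $\mathrm{Cas}^{\mathfrak h}$ on the first two are
$$12\cdot\frac{n+1}{3n}\cdot\frac n{n+1}=4\qquad\text{and}\qquad12\cdot\frac{2n-1}{6n}=\frac{t+6}2.$$
Lemma 4 now gives the following.

* $L\varphi_W=2\varphi_W$.
* An element of $\mathfrak{sl}(U)\subset\mathfrak h^{\mathbb C}$ acts on $\mathfrak m_1$ and $\mathfrak m_2$ with squared norms in the ratio $2n:(2n+1)$. So the fraction $\frac{2n}{4n+1}=\frac8{18-t}$ of $\|\varphi_U\|^2$ lies in the eigenspace $L=6$. The rest lies in the eigenspace $L=\frac{t+6}4$.
* We have $\mathrm{Id}_{\mathfrak m_1}=\frac23\mathrm{Id}+\frac13(\mathrm{Id}_{\mathfrak m_1}-2\,\mathrm{Id}_{\mathfrak m_2})$, and the last term lies in $\operatorname{ad}\mathfrak h$. So one third of $\|\varphi_0\|^2$ lies in the eigenspace $L=6$. The rest lies in $\ker L=\mathbb C\,\mathrm{Id}$.

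Let $\pi$ be the orthogonal projection onto $\operatorname{End}\mathfrak m_1$. Each of the three summands occurs once in $\operatorname{End}\mathfrak m_1$. So $\pi L$ acts on each by the mean eigenvalue, namely $2$, $\frac{t+14}4$ and $2$.

*Step 3: computing $B\hat s^f$.* Let $X,X'\in\mathfrak m_1$. For $Y\in\mathfrak m_1$ we have $Y\hat s^f(X,X')=0$, because $V$ has no central weight $\pm3$. For $Y\in\mathfrak m_2$,
$$Y\hat s^f(X,X')=YXX'f=u_{\varphi^f}(Y,X,X')+u_{\varphi^f}(Y,X',X).$$
By (2), (8) and (10),
$$B\hat s^f=4\varphi^f+2\pi(L-4)\varphi^f=\tfrac{t+6}2\,\varphi_U .$$
Lemma 5 gives $(B\hat s^f,\varphi^f)=4(\hat s^f,s^f)$, which determines $\|\varphi_U\|$. It also gives $\operatorname{tr}\varphi^f$, which determines $\|\varphi_0\|$, and $\|\varphi^f\|$, which then determines $\|\varphi_W\|$. The results are
$$\frac{\|\varphi_U\|^2}C=\frac{2(t+2)}{t+6},\qquad\frac{\|\varphi_0\|^2}C=\frac{(t+10)(2-t)^2}{32(t+6)},\qquad\frac{\|\varphi_W\|^2}C=\frac{(10-t)(t+2)}{32}.$$

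*Step 4: reduction to a $2\times2$ matrix.* Write $s=s'+is''$, where $s'$ and $s''$ have the form $s^{f_1}+\hat s^{f_2}$ with $f_1,f_2$ real. The matrices $Bs'$ and $Bs''$ are Hermitian and trace-free, and $(s',s'')$ is real. So (3) becomes
$$q=((t+L)\varphi,\varphi)-2(Bs',\varphi)+(t+4)\big(\|s'\|^2+\|s''\|^2\big).$$
On trace-free $\varphi$ the operator $t+L$ is positive definite, also when $t=0$. Completing the square shows that $q$, on the trace-free tensors of the mode, has the same index and nullity as
$$(t+4)\|s'\|^2-\big((t+L)^{-1}Bs',Bs'\big).$$
By Schur's lemma this form is a sum of $\dim V$ copies of a real $2\times2$ form $R$, which we write in the basis $s^f,\hat s^f$.

Put $D=(t+6)(5t+6)$. Step 2 gives $((t+L)^{-1}\varphi_U,\varphi_U)=\rho\|\varphi_U\|^2$ with $\rho=4(t+4)/D$. We use (11), $Bs^f=L\varphi^f$, $(L\varphi^f,\varphi^f)=4\|s^f\|^2$, and $\frac{L^2}{t+L}=L-\frac{tL}{t+L}$. This gives
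$$\begin{aligned}
\frac{R_{11}}C&=t\Big[\frac{t+4}4+\frac{10-t}{16}+\frac{2(t+2)}{t+6}(1-t\rho)+\frac{(t+10)(2-t)^2}{16(t+6)^2}\Big]\\
&=\frac{t\,(5t^3+69t^2+344t+340)}{4D},\\
\frac{R_{12}}C&=(t+2)\Big[\frac{t+4}4-(1-t\rho)\Big]=\frac{t(t+2)(5t^2+52t+100)}{4D},\\
\frac{R_{22}}C&=(t+2)\Big[\frac{t+4}4-\frac{t+6}2\rho\Big]=\frac{(t+2)(t+4)(t+6)(5t-2)}{4D}.
\end{aligned}$$
Hence
$$\det R=\frac{C^2\,t(t+2)(5t+6)}{16D^2}\,p(t),\qquad p(t)=3t^4+154t^3+1228t^2+1848t-2720 .$$

*Step 5: counting.* We pass from trace-free tensors to tt-tensors using (F2).

* If $n\ge4$, then $t\ge1$ and $p(t)\ge p(1)=513$. Since also $R_{11}>0$, the matrix $R$ is positive definite.
* If $n=3$, then $t=\frac23$ and $p(t)=-896$. So $R$ has signature $(1,1)$. Since $C>10$, the form $q$ is positive definite on the complement of the tt-tensors.
* If $n=2$, then $t=0$, so $R_{11}=R_{12}=0$ and $R_{22}<0$. The index and nullity on trace-free tensors both equal $\dim V$. Since $C=10$, the trace-free Hessians account for the whole nullity and for none of the index. ∎

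Since $\dim V=44$ for $n=2$ and $\dim V=119$ for $n=3$, this establishes all the inner rows of the table.

## 6. Outer spaces

### 6.1. Quotients of $Spin(8)$

The nontrivial modules with $C\le12$ are the three 8-dimensional ones, with $C=7$, and the adjoint module.

For $H=PSU(3)$ they restrict to $\mathbf8$ and $\mathbf8+\mathbf{10}+\overline{\mathbf{10}}$. Here $\mathfrak m_+=\mathbf{10}$, so
$$S^2\mathfrak m_+=\mathbf{27}+\mathbf{28},\qquad\operatorname{End}_0\mathfrak m_+=\mathbf8+\mathbf{27}+\mathbf{64}.$$
All these modes are positive by Lemma 6(a) and (b), and (9) equals $0$.

For $H=G_2$ they restrict to $\mathbf1+\mathbf7$ and $\mathbf{14}+\mathbf7+\mathbf7$. Here $\mathfrak m_+=\mathbf7$, so
$$S^2\mathfrak m_+=\mathbf1+\mathbf{27},\qquad\operatorname{End}_0\mathfrak m_+=\mathbf7+\mathbf{14}+\mathbf{27}.$$
All these modes are positive by Lemma 6(a) and (c), and (9) equals $2$.

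### 6.2. The spaces $K^3/\Delta K$

Let $X_a$ be an orthonormal basis of $\mathfrak k$ and $\omega=e^{2\pi i/3}$. Take $Z_a=(X_a,\omega X_a,\omega^2X_a)/\sqrt3$. This identifies $\mathfrak m_+$ with $\mathfrak k^{\mathbb C}$, and
$$\psi_{abc}=\tfrac1{\sqrt3}\langle[X_a,X_b],X_c\rangle,\qquad\mathrm{Cas}^{\mathfrak h}=\tfrac13\mathrm{Cas}^{\mathfrak k}.$$
The number (9) equals $2$.

The constant $C$ is additive over the three factors of $G$, and the diagonal centre must act trivially. By (R1) and (R2), a nontrivial mode with $C\le12$ is, up to cyclic permutation, of one of two types:

* **(I)** $V_1\otimes\mathbb C\otimes\mathbb C$, with $V_1$ as in (R1);
* **(II)** $V_0\otimes V_0^*\otimes\mathbb C$, with $V_0$ as in (R2).

Cyclic permutations of the factors are isometries of $M$, so permuted modes contribute equally.

**Type (I).** Here $\varphi$ and $s$ depend only on the first factor of $G$. They take values in the $V_1$-isotypic part of $\mathfrak k^{\mathbb C}\otimes\mathfrak k^{\mathbb C}$. By $H$-equivariance,
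$$\sqrt3\,(Z_cs)(X,Y)=s([X_c,X],Y)+s(X,[X_c,Y]).$$
Substituting in (2) gives
$$(Bs)(X,Y)=\tfrac23\big(12s(X,Y)-s([X_c,X],[X_c,Y])\big)=\tfrac13(\mathrm{Cas}^{\mathfrak k}s)(X,Y),$$
so $Bs=\frac C3s$.

Split $\varphi=\varphi'+i\varphi''$ and $s=s'+is''$ into real and imaginary parts. Then $\varphi''$ is skew and the other three are symmetric. By Lemma 4, $L\varphi'=\frac C6\varphi'$. Thus
$$\begin{aligned}q={}&\Big[\big(\tfrac{7C}6-10\big)\|\varphi'\|^2-\tfrac{2C}3(\varphi',s')+(C-6)\|s'\|^2\Big]\\&+(C-6)\|s''\|^2+\big((C-10+L)\varphi'',\varphi''\big).\end{aligned}$$
The binary form in square brackets has determinant
$$\tfrac1{18}(19C^2-306C+1080).$$
For the adjoint module, $C=12$, and $q$ is positive definite.

The modules listed in (R1) for $\mathfrak{so}(N)$, $\mathfrak f_4$ and $\mathfrak g_2$ do not occur in $\mathfrak k^{\mathbb C}\otimes\mathfrak k^{\mathbb C}$. For $\mathfrak{so}(N)$ with $N\ge7$, this is because $(\mathbb C^N)^{\otimes5}$ has no invariants. For the other two,
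$$\mathbf{52}^{\otimes2}=\mathbf1+\mathbf{52}+\mathbf{324}+\mathbf{1053}+\mathbf{1274},\qquad\mathbf{14}^{\otimes2}=\mathbf1+\mathbf{14}+\mathbf{27}+\mathbf{77}+\mathbf{77}'.$$

There remains $K=Sp(n)$ with $n\ge2$ and $V_1=\Lambda^2_0\mathbb C^{2n}$. This module occurs once in $S^2\mathfrak k^{\mathbb C}$ and not in $\Lambda^2\mathfrak k^{\mathbb C}$, so $\varphi''=0$. The mode contains no functions and no 1-forms, so all its symmetric 2-tensors are tt. Here $C=\frac{12n}{n+1}>6$, and the determinant equals
$$\frac{4(2n^2-21n+15)}{(n+1)^2}.$$
This is negative for $2\le n\le9$ and positive for $n\ge10$. So $q$ is always nondegenerate. For $2\le n\le9$, each of the three modes contributes $\dim V_1=2n^2-n-1$ to the coindex. For $n\ge10$ they are positive.

**Type (II).** For $K=SU(2)$ we have $C=9$, $V|_H=\mathbf1+\mathbf3$ and $\operatorname{End}_0\mathfrak m_+=\mathbf3+\mathbf5$. So Lemma 6(c) applies.

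In the other cases $10\le C\le12$ and $\dim\mathfrak k\ge8$. The modules $V_0\otimes V_0^*$ and $S^2\mathfrak k^{\mathbb C}$ share exactly two summands, each with multiplicity one. One is trivial. The other is $\mathfrak{sl}(n)$ for $SU(n)$, $\Lambda^2_0\mathbb C^{2n}$ for $Sp(n)$, and $\mathbf{27}$ for $G_2$.

By Lemma 4, $\ker L=\mathbb C\,\mathrm{Id}$. Let $L^{-1}$ be the inverse of $L$ on trace-free matrices. The self-adjoint operator $T=B^*L^{-1}B$ acts on the two-dimensional space of Fourier coefficients of $s$. By Lemma 5, $Ts^f=4s^f\neq0$ for each nonzero function $f$ in the mode.

To bound the other eigenvalue, take $s_{ab}=f\delta_{ab}$ with $\|f\|=1$. Then $(Bs)_{bd}=2\psi_{cbd}Z_cf$ lies in $\operatorname{ad}\mathfrak h$ and has squared norm $8C$. Hence
$$(Ts,s)=\tfrac{4C}3<4\dim\mathfrak k=4\|s\|^2 .$$
So the other eigenvalue of $T$ is less than $4$. By (3),
$$q(h)=\tfrac12(C-10)\|h\|^2+\big\|L^{1/2}(\varphi-L^{-1}Bs)\big\|^2+\big((4-T)s,s\big)\ge0 .$$

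Suppose $h$ is tt and $q(h)=0$. Then $s=s^f$ and $L\varphi=L\varphi^f$ for some $f=f_1+if_2$ with $f_1,f_2$ real. Since $L\varphi$ is Hermitian, $L\varphi^{f_2}=0$. Hence $4\|s^{f_2}\|^2=(L\varphi^{f_2},\varphi^{f_2})=0$. It follows that $h-\nabla df_1$ is a pointwise multiple of $g$. Then $h$ is orthogonal to all tt-tensors, so $h=0$. Every mode of type (II) is therefore positive.

The coindex of $K^3/\Delta K$ is thus $2+3(2n^2-n-1)=6n^2-3n-1$ for $K=Sp(n)$ with $2\le n\le9$, and $2$ otherwise.

This proves part 1 of the Theorem. It also shows that $\varepsilon(g)=0$ whenever $M\ne F_{1,2}$, and rigidity of these spaces follows from (F3).

## 7. The flag manifold $F_{1,2}$

Let $E_{jk}$ be the matrix units and $\kappa=-\sqrt2$. Take $Z_1=\kappa E_{23}$, $Z_2=\kappa E_{31}$ and $Z_3=\kappa E_{12}$, so that $\psi_{123}=-\kappa$.

For a trace-free Hermitian matrix $\xi$, define functions on $SU(3)$ by
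$$x^{-1}\xi x=\begin{pmatrix}v_1&z_3&\bar z_2\\ \bar z_3&v_2&z_1\\ z_2&\bar z_1&v_3\end{pmatrix},$$
and put $w_1=v_2-v_3$, $w_2=v_3-v_1$, $w_3=v_1-v_2$. All formulas below remain valid under cyclic permutation of the indices and under complex conjugation.

The derivative of $x^{-1}\xi x$ along $X$ is $[x^{-1}\xi x,X]$. So the nonzero derivatives of the entries along $Z_1$ are
$$Z_1z_1=\kappa w_1,\qquad Z_1v_3=-Z_1v_2=\kappa\bar z_1,\qquad Z_1\bar z_2=\kappa z_3,\qquad Z_1\bar z_3=-\kappa z_2.$$

Define $h_\xi$ by
$$\varphi=3\operatorname{diag}(v_1,v_2,v_3),\qquad s=2\begin{pmatrix}0&z_3&z_2\\ z_3&0&z_1\\ z_2&z_1&0\end{pmatrix}.$$
Then $\operatorname{div}s=0$ and $(\partial s)_{123}=2\kappa(w_1-w_2)=-6\kappa v_3=2(u_\varphi)_{123}$. The components of $\partial s$ and $u_\varphi$ with a repeated index vanish. So (7) holds, and $\Delta_Lh_\xi=10h_\xi$ by Corollary 3.

Since $h_\xi$ is trace-free and $C=12$, (F2) shows that $h_\xi$ is tt. By Proposition 7, the complex span of these pairs $(\varphi,s)$ contains all solutions of (7). Requiring $\varphi$ to be Hermitian gives $\varepsilon(g)=\{h_\xi\}\cong\mathfrak{su}(3)$. This completes part 2.

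We now evaluate (F3) on $h=h_\xi$. Let the indices $i,j,k,l$ run over $1,2,3,\bar1,\bar2,\bar3$, and put
$$(D_i)_{jl}=\kappa^{-1}\nabla_ih_{jl},\qquad(\Gamma_k)_{jl}=(D_j)_{kl}+(D_l)_{kj}-(D_k)_{jl}.$$
By $\nabla=\bar\nabla+\frac12A$ and (5), the nonzero entries of the symmetric tensors $D_1$ and $\Gamma_1$ are:

| $jl$ | $23$ | $2\bar1$ | $3\bar1$ | $2\bar2$ | $3\bar3$ | $\bar1\bar2$ | $\bar1\bar3$ |
|---|---|---|---|---|---|---|---|
| $D_1$ | $w_1/2$ | $\bar z_2$ | $-\bar z_3$ | $-2\bar z_1$ | $2\bar z_1$ | $-2z_2$ | $2z_3$ |
| $\Gamma_1$ | $-w_1$ | $-\bar z_2$ | $\bar z_3$ | $3\bar z_1$ | $-3\bar z_1$ | $5z_2$ | $-5z_3$ |

With the bilinear contraction $\langle a,b\rangle=a_{jl}b_{\bar j\bar l}$, this gives
$$\begin{aligned}
\langle D_{\bar1},\Gamma_1\rangle&=-w_1^2-24|z_1|^2-22(|z_2|^2+|z_3|^2),\\
\langle D_2,\Gamma_1\rangle&=(4w_1-5w_2)z_3+14\bar z_1\bar z_2,\\
\langle D_3,\Gamma_1\rangle&=(5w_3-4w_1)z_2+14\bar z_1\bar z_3 .
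\end{aligned}$$
In the sum $h^{ik}\langle D_i,\Gamma_k\rangle$, the terms with $k=1$ are these three expressions multiplied by $3v_1$, $2\bar z_3$ and $2\bar z_2$, respectively.

Write $\operatorname{av}$ for the average over $SU(3)$. Up to scale, $\mathfrak{su}(3)$ has a unique invariant trilinear form that is symmetric in two of its arguments. So there is a real number $m=m(\xi)$ such that, for trace-free matrices $Y_1,Y_2,Y_3$,
$$\operatorname{av}\prod_{i=1}^3\operatorname{tr}(x^{-1}\xi x\,Y_i)=m\operatorname{tr}(Y_1Y_2Y_3+Y_1Y_3Y_2).$$
In particular, for $a\ne b$ (no summation),
$$\operatorname{av}(v_a^3)=\tfrac49m,\qquad\operatorname{av}(v_aw_a^2)=-\tfrac43m,\qquad\operatorname{av}(z_1z_2z_3)=m,$$
$$\operatorname{av}(v_a|z_a|^2)=-\tfrac23m,\qquad\operatorname{av}(v_a|z_b|^2)=\tfrac13m .$$
Averaging $\operatorname{tr}(x^{-1}\xi x)^3$ gives $\operatorname{tr}\xi^3=\frac{40}3m$.

The three terms with $k=1$ have averages $8m$, $46m$ and $46m$. The other five values of $k$ give the same total, so
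$$\operatorname{av}\big(h^{ik}\langle D_i,\Gamma_k\rangle\big)=600m.$$
Also, $\operatorname{tr}h^3=2\operatorname{tr}\varphi^3+6\operatorname{tr}(\varphi s\bar s)$ has average $72m+144m=216m$. By (F3),
$$\frac{2(\mathbf E''(h_\xi,h_\xi),h_\xi)}{\operatorname{Vol}M}=10\cdot216m+3\kappa^2\cdot600m=432\operatorname{tr}\xi^3 .$$
By the same uniqueness of invariant trilinear forms,
$$(\mathbf E''(h_\xi,h_\xi),h_\eta)=216\operatorname{Vol}(M)\operatorname{tr}(\xi^2\eta).$$

If this vanishes for all trace-free Hermitian $\eta$, then $\xi^2$ is a scalar matrix. The three eigenvalues of $\xi$ are then real, have equal absolute value, and sum to zero. So $\xi=0$. By (F3), $F_{1,2}$ is rigid, and the Theorem is proved. ∎

**Remark.** Irreducibility matters in part 2. By (3), the nearly Kähler $S^3\times S^3$ has invariant tt-tensors $h$ with $\Delta_Lh=4h$. If $f$ is a first eigenfunction of $S^6$, with eigenvalue $6$, then $fh$ is an infinitesimal Einstein deformation of $S^6\times(S^3\times S^3)$, although neither factor has any.
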